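\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}

\title{Near-optimal quantum solver for the resonance modes of power grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harmonic resonances in a transmission grid are governed by the eigenvalue of smallest modulus of its admittance matrix, which is in general non-normal. A variational quantum solver was recently proposed for this critical mode. It has no convergence guarantee, and we show that it fails on a passive two-bus network. We replace it with an algorithm whose accuracy and cost are proved. The matrix is coupled to a clock register so that every mode becomes a Gaussian wave packet. A regularized linear system selects the packets whose eigenvalues lie near a chosen circle, and a Fourier measurement reads out the phase. For a normalized matrix with eigenvector condition number $\kappa$ and a trial state of overlap $\gamma$, the complex critical eigenvalue is found to accuracy $\epsilon$ with $\Ot(\kappa/\gamma\epsilon)$ block-encoding queries. No separation between eigenvalues is needed. The best earlier bound that we know is $\Ot(\kappa^2/\gamma\epsilon^2)$. For Jordan blocks of size $m$, the dependence on accuracy improves from $\epsilon^{-2m}$ to $\epsilon^{-m}$. We also prove a lower bound for passive RLC networks, which shows that the joint dependence on $\kappa$, $\gamma$ and $\epsilon$ is optimal for diagonalizable matrices up to logarithmic factors. The same solver samples buses according to their participation factors and finds the strongest resonance among $F$ frequencies at a cost proportional to $\sqrt F$.
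\end{abstract}

\section{Introduction}

Power electronic converters inject harmonic currents into networks of lines, cables and filters. When one of these harmonics meets a network resonance, a small current can produce a large voltage. Resonance Mode Analysis (RMA) locates such conditions through the eigenvalues of the bus admittance matrix \cite{xu}. The eigenvalue closest to zero gives the critical modal impedance, and its eigenvector shows which buses take part. The calculation is repeated at every frequency of a scan, so its cost matters for large grids \cite{cartiel}.

A quantum computer can hold the voltage pattern of $n$ buses in $\lceil\log_2n\rceil$ qubits. Das, Pandey and Arumugam used this encoding to perform RMA with the Real Variance-based Variational Quantum Eigensolver (RVVQE), and reported agreement with exact diagonalization for a 5-bus system \cite{das,rvvqe}. Their work gives no bound on the error or the running time. The main difficulty is that an admittance matrix need not commute with its adjoint. Its eigenvectors are then not orthogonal, and its eigenvalues can be $\kappa$ times more sensitive to perturbations, where $\kappa$ is the condition number of the eigenvector matrix.

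Several quantum algorithms treat non-normal matrices under additional spectral assumptions. Low and Su \cite{qevp} and Alase and Karuvade \cite{alase} estimate eigenvalues on the real axis or another known curve. Zhang, Wu and Yuan use an initial state with few, separated spectral components \cite{zwy}. Dalzell and Su implement the spectral projector for a given contour that keeps a gap from the spectrum \cite{oblique}. In RMA, no such curve, state or contour is known beforehand.

The general problem was solved by Zhang \emph{et al.} \cite{zzhy}, who test the smallest singular value of the shifted matrix at many points of the complex plane. Lin and Shang reduced the cost of finding the eigenvalue of smallest modulus to $\Ot(\kappa^2/\gamma\epsilon^{2m})$ queries \cite{linshang}. Here $\epsilon$ is the accuracy, $\gamma$ is an overlap of the trial state, $m$ is the largest Jordan block size, and $\Ot$ hides logarithmic factors. This is the best bound that we know. The lower bounds of Mande and de Wolf for extremal eigenphases \cite{mande} and of Fitzsimmons \emph{et al.} for stability testing \cite{hurwitz} use normal matrices, so they leave the dependence on $\kappa$ open.

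In this work, we reduce the cost to $\Ot(\kappa/\gamma\epsilon^{m})$, a quadratic improvement in both the condition number and the accuracy. The saving comes from examining a whole circle of the complex plane with one linear system. For $m=1$ we show that the bound is optimal up to logarithmic factors, even for networks of resistors, inductors and capacitors. All results are analytical and concern a fault-tolerant quantum computer.

\section{Theoretical Formalism}

\subsection{Critical mode of a transmission grid}

At a frequency $f$, the admittance matrix $Y_f$ maps the bus voltages to the injected currents. We fix $f$ and write $Y=Y_f$. Let $\lambda_1$ be an eigenvalue of smallest modulus and $v$ a corresponding unit right eigenvector. The critical modal impedance is
\begin{equation}
Z_{cm}=1/\lambda_1 .
\end{equation}
A reciprocal network has $Y=Y^T$, so that $v^T$ is a left eigenvector. If $\lambda_1$ is simple, the participation factor of bus $b$ is then \cite{xu}
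\begin{equation}\label{eq:pf}
PF_b=\frac{v_b^2}{v^Tv},\qquad\text{so that}\qquad
\frac{|PF_b|}{\sum_{b'}|PF_{b'}|}=|v_b|^2 .
\end{equation}
Our solver needs reciprocity only for \eqref{eq:pf}. It also accepts active and non-reciprocal converter models.

\subsection{Limitation of the variance cost function}

RVVQE writes $Y=H+iK$ with Hermitian $H$ and $K$. It minimizes the sum $C_{var}$ of their variances until this falls below a tolerance, and reports $\langle H\rangle+i\langle K\rangle$ \cite{das}. However, $C_{var}$ vanishes only on a common eigenvector of $H$ and $K$, and there may be none.

Consider two buses joined by an inductive line of admittance $-4i$, with shunt admittances $11+4i$ and $1+4i$. Then
\begin{equation}
Y=\begin{pmatrix}11&4i\\4i&1\end{pmatrix}=6I+5\sigma_z+4i\sigma_x ,
\end{equation}
with eigenvalues $3$ and $9$. Since $\langle\sigma_x\rangle^2+\langle\sigma_z\rangle^2\le1$, every state has
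\begin{equation}
C_{var}=9\big(1-\langle\sigma_z\rangle^2\big)+16\big(2-\langle\sigma_x\rangle^2-\langle\sigma_z\rangle^2\big)\ge16 .
\end{equation}
Equality holds only for $\langle\sigma_z\rangle=\pm1$, where the reported values are $11$ and $1$. A small tolerance is therefore never reached, and a perfect optimizer gives $Z_{cm}=1$ in place of $1/3$. Good agreement remains possible when $H$ and $K$ nearly commute. A cost function based on the eigenvalue residual \cite{xie} avoids this defect, but it does not provide a bound on the running time.

\subsection{Quantum embedding}

Let $0<\eta\le1/2$ be the desired relative accuracy. Norms are Euclidean for vectors and spectral for matrices. We assume the following, with $\alpha,\gamma,g,\kappa$ known.
\begin{enumerate}
\item[(A1)] A unitary $U_Y$ block-encodes $Y/\alpha$, that is, it has $Y/\alpha$ as its top-left block \cite{gslw}.
\item[(A2)] A unitary $U_\psi$ prepares a state $\psi$ with $|\langle\psi|v\rangle|\ge\gamma>0$, for some choice of $\lambda_1$ and $v$.
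\item[(A3)] $|\lambda_1|\ge g>0$.
\item[(A4)] There are a matrix $V$, nonzero numbers $z_j$ and square matrices $E_j$ such that
\begin{equation}\label{eq:blocks}
\begin{gathered}
Y=V\Big(\bigoplus\nolimits_j\Lambda_j\Big)V^{-1},\qquad \Lambda_j=z_je^{E_j},\\
\|V\|\,\|V^{-1}\|\le\kappa,\qquad \|E_j\|\le\eta/(6L^2).
\end{gathered}
\end{equation}
\end{enumerate}
Here $L$ is an integer with
\begin{equation}\label{eq:L}
L\ge C\ln\frac{2\alpha\kappa}{\gamma\eta g},
\end{equation}
and $C$ is a sufficiently large constant. A query is one use of $U_Y$ or $U_\psi$, possibly inverted or controlled.

A diagonalizable matrix satisfies (A4) with $1\times1$ blocks and $E_j=0$. Larger blocks allow for modes that coalesce or nearly coalesce. The decomposition is used only in the analysis. For a strictly passive network, any positive lower bound on the eigenvalues of $H$ can serve as $g$.

Assumption (A2) can always be met with $\gamma=n^{-1/2}$. One replaces $Y$ by $Y\otimes I_n$ and takes the maximally entangled state $n^{-1/2}\sum_b|b\rangle|b\rangle$, as in \cite{hurwitz}. Its overlap with the eigenvector $v\otimes\bar v$ is $n^{-1/2}$.

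The solver is built from \emph{trials}. A trial has a radius $r\in[g,\alpha]$ and a resolution $h\in\{1/2,1/4,\dots\}$ with $h>\eta/2$. Put
\begin{equation}\label{eq:par}
s=\frac{3L^2}{h},\quad W=2Ls,\quad \delta=L^{-4},\quad \Delta=\frac{\delta\gamma r}{\kappa s}.
\end{equation}
The trial also has a window $T$ and a coupling $\tau$, with
\begin{equation}\label{eq:adm}
\begin{gathered}
T\in\{2W,3W,\dots,LW\},\\
\tau/\Delta\in\{1,2,4,\dots\},\qquad \tau/\Delta\le3\sqrt s/\gamma .
\end{gathered}
\end{equation}
The integer $s$ satisfies $6L^2\le s<6L^2/\eta$, so $\|E_j\|\le1/s$. For large $C$, condition \eqref{eq:L} gives $L\ge5$ and
\begin{equation}\label{eq:large}
3\sqrt s/\gamma<2^{L-1},\qquad 12\kappa r\,e^{-L^2/4}\le\Delta/30 .
\end{equation}
In particular, $8\kappa e^{-L^2/4}\le\delta$.

We attach a clock register with integer sites $t$. A joint state is a sequence $y=(y_t)$ of vectors in $\mathbb C^n$, with $\|y\|^2=\sum_t\|y_t\|^2$. The central object is the operator
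\begin{equation}\label{eq:M}
(My)_t=Yy_t-w_t\,y_{t+1},\qquad w_t=r\,e^{(t+1/2)/s^2}.
\end{equation}
If $Yx=\lambda x$, substitution shows that $M$ annihilates the sequence
\begin{equation}\label{eq:gauss}
(\lambda/r)^t\,e^{-t^2/2s^2}\,x .
\end{equation}
This is a Gaussian packet of width $s$, as in the lowest Landau level. Its position $s^2\ln(|\lambda|/r)$ records the modulus of $\lambda$, and its momentum records the phase. Restricting the clock to $|t|\le T$ thus selects the eigenvalues near the circle of radius $r$. Since $(T+1/2)/s^2\le h\le1/2$,
\begin{equation}\label{eq:w}
r/2\le w_t\le2r\qquad(-T-1\le t\le T).
\end{equation}

\subsection{The Gaussian clock algorithm}\label{sec:alg}

Let $\chi=\psi\otimes|t=0\rangle$. Among sequences supported on $|t|\le T$, a trial prepares the minimizer of
\begin{equation}\label{eq:ls}
\|My\|^2+\Delta^2\|y\|^2+\big|\tau\langle\chi|y\rangle-\Delta\big|^2 .
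\end{equation}
No variational search is involved. Write $M_T$ for the restriction of $M$ to these sequences, keeping all rows $-T-1\le t\le T$. Let $|\star\rangle$ be a basis state at the unused site $T+1$, and put $A=M_T+\tau|\star\rangle\langle\chi|$. The minimizer is
\begin{equation}\label{eq:y}
y=\Delta\,(A^\dagger A+\Delta^2)^{-1}A^\dagger|\star\rangle .
\end{equation}
The matrix applied to $|\star\rangle$ is obtained from $A^\dagger$ by replacing each singular value $\sigma$ with $\sigma\Delta/(\sigma^2+\Delta^2)$. Hence
\begin{equation}\label{eq:ybound}
\|y\|\le1/2,\qquad \|My\|\le\|Ay\|\le\Delta .
\end{equation}

The matrix $A$ is the sum of three terms: $Y$ times a projector on the clock, a weighted shift, and a term of rank one. They have block-encodings with normalizations $\alpha$, $2r$ and $\tau\le r$. Their linear combination block-encodes $A/4\alpha$ with $O(1)$ queries.

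Quantum singular value transformation applies any odd real polynomial of degree $N$, bounded by $1$ on $[-1,1]$, to the singular values of a block-encoded matrix with $O(N)$ uses of the block-encoding \cite{gslw}. We need the odd function $xd/(x^2+d^2)$ with $d=\Delta/4\alpha$. It is at most $1/2$ in modulus on the real line, and it is analytic and bounded by $2$ for $|\operatorname{Im}x|\le d/2$. Its Chebyshev truncation of degree $N$ therefore has error at most $(8/d)(1+d/2)^{-N}$ \cite[Thm.~8.2]{trefethen}. An error of $\delta/2$ is reached with
\begin{equation}\label{eq:trialcost}
N=O\Big(\frac{\alpha L}{\Delta}\Big)=O\Big(\frac{L^7\alpha\kappa}{\gamma hr}\Big).
\end{equation}

An error of $\delta\Delta/2$ in $A$ changes $y$ by at most another $\delta/2$. Indeed, the matrix in \eqref{eq:y} is a block of $\frac\Delta2[(\mathcal A+i\Delta)^{-1}+(\mathcal A-i\Delta)^{-1}]$, where $\mathcal A$ is the Hermitian dilation of $A$. By the resolvent identity, this expression has Lipschitz constant $1/\Delta$.

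The trial applies the circuit to $|\star\rangle$ and \emph{accepts} if the ancillas are found in the zero state. The unnormalized accepted state $\tilde y$ satisfies $\|\tilde y-y\|\le\delta$. Let the clock register have $Q\ge2T+3$ sites, with $Q=O(T)$. We draw $\theta_0$ uniformly from $[0,2\pi/Q)$, multiply site $t$ by $e^{-it\theta_0}$, and measure the clock in the Fourier basis. An outcome $q$ gives the angle $\theta=\theta_0+2\pi q/Q$, and the trial returns
\begin{equation}
\hat\lambda=re^{i\theta}.
\end{equation}
With $(\mathcal Fy)(\theta)=\sum_ty_te^{-it\theta}$, the probability density of accepting with angle $\theta$ is $\|(\mathcal F\tilde y)(\theta)\|^2/2\pi$. Algorithm~\ref{alg:main} combines the trials in passes of increasing resolution.

\begin{algorithm}
\caption{Gaussian clock solver for the critical mode}
\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} $U_Y$, $U_\psi$, bounds $\alpha,\gamma,g,\kappa$, accuracy $\eta$, integer $L$
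\State \textbf{Output:} Estimates of $\lambda_1$ and $Z_{cm}$
\State $r_-\leftarrow g$, \ $r_+\leftarrow\alpha$, \ $h\leftarrow1$
\Repeat
  \State $h\leftarrow h/2$, \ $s\leftarrow3L^2/h$
  \For{$r=r_-,\ r_-e^{1/s},\ r_-e^{2/s},\dots$ with $r\le r_+$}
    \State Run $L$ trials for each pair $(T,\tau)$ in \eqref{eq:adm}
  \EndFor
  \State If no trial of this pass accepted, stop with failure
  \State $\hat\lambda\leftarrow$ a value of least modulus returned in this pass
  \State $r_-\leftarrow|\hat\lambda|$, \ $r_+\leftarrow\min\{\alpha,e^h|\hat\lambda|\}$
\Until{$h\le\eta$}
\State \textbf{return} $\hat\lambda$ and $1/\hat\lambda$
\end{algorithmic}
\end{algorithm}

Two ingredients come from earlier work. Storing a recurrence in a clock register and solving it as a linear system is due to Berry \cite{berry}, and related states are used for eigenvalue estimation in \cite{qevp,alase}. Adding or rescaling a row or column to avoid amplitude amplification is an idea from span programs \cite{ito}, Dalzell's linear solver \cite{shortcut} and block preconditioning \cite{precond,oblique}. The new elements are the graded weights in \eqref{eq:M} and the analysis below, which remove the need for a known curve or a spectral gap.

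\section{Results and Discussion}

Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $p>0$ and take $C$ large enough in terms of $p$. Under (A1)--(A4), the following holds with probability at least $1-p$. Algorithm~\ref{alg:main} makes
\begin{equation}\label{eq:cost}
O\bigg(L^{12}\,\frac{\alpha\kappa}{\gamma}\Big(\frac1g+\frac1{\eta|\lambda_1|}\Big)\bigg)
\end{equation}
queries and returns $\hat\lambda$ with $e^{-\eta}|\lambda_1|\le|\hat\lambda|\le|\lambda_1|$. Moreover, $\hat\lambda=\lambda e^{\zeta}$ for a complex $\zeta$ with $|\zeta|\le\eta$ and an eigenvalue $\lambda$ of $Y$ with $|\lambda|\le e^\eta|\lambda_1|$.
\end{theorem}

If several modes are critical to within the accuracy $\eta$, any of them may be returned. Otherwise $\lambda=\lambda_1$. Apart from the ancillas of the oracles, the algorithm uses $O(\log n)+\mathrm{poly}(L)$ qubits.

\subsection{Localization of the modes}

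We first describe the solutions of $M\phi=0$ on the infinite clock. For block $j$ of \eqref{eq:blocks}, let $\theta_j=\arg z_j$ and $c_j=s^2\ln(|z_j|/r)$, and let $a_j$ be an integer nearest to $c_j$. For a vector $\beta$ in this block, define the packet
\begin{equation}
(\Phi_j\beta)_t=e^{-(t-c_j)^2/2s^2}\,e^{it\theta_j}\,e^{(t-c_j)E_j}\beta .
\end{equation}
It solves $\Lambda_jx_t=w_tx_{t+1}$. Every solution of this recurrence is a packet, because a solution is determined by its value at one site. For $S\ge0$, let $\cK_S$ be the finite-dimensional space of sequences
\begin{equation}
\phi_t=V\bigoplus\nolimits_j(\Phi_j\beta_j)_t,\qquad \beta_j=0\ \text{ if }|a_j|>S .
\end{equation}
Let $\cB_S$ be the set of angles whose distance, modulo $2\pi$, from every $\theta_j$ with $|a_j|\le S$ exceeds $L/s$.

\begin{lemma}\label{lem:tails}
Every $\phi\in\cK_S$ satisfies
\begin{gather}
\|\phi_t\|\le4\kappa e^{-L^2/4}\|\phi\|\qquad(|t|\ge S+W),\label{eq:tail1}\\
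\Big(\int_{\cB_S}\|\mathcal F\phi\|^2\frac{d\theta}{2\pi}\Big)^{1/2}\le8\kappa e^{-L^2/4}\|\phi\| .\label{eq:tail2}
\end{gather}
\end{lemma}

\begin{proof}
It suffices to prove both bounds for one packet with $\kappa=1$. Summing their squares over the blocks and changing basis then costs a factor $\|V\|\|V^{-1}\|$. We drop the index on $\Phi$, $c$ and $E$.

At least $2s$ sites have $|t-c|\le s$, and at each of them $\|(\Phi\beta)_t\|\ge e^{-3/2}\|\beta\|$. Thus
\begin{equation}\label{eq:beta}
\|\beta\|\le4\|\Phi\beta\|/\sqrt s .
\end{equation}
If $|t|\ge S+W$, then $u=|t-c|/s\ge L$, and $\|(\Phi\beta)_t\|\le e^{-u^2/2+u}\|\beta\|\le e^{-L^2/4}\|\beta\|$. This gives \eqref{eq:tail1}.

For $\theta\in\cB_S$, write $\theta-\theta_j=x$ modulo $2\pi$, with $L/s<|x|\le\pi$. Put $x_l=x+2\pi l$. Poisson summation gives
\[
(\mathcal F\Phi\beta)(\theta)=\sqrt{2\pi}\,s\sum_{l\in\mathbb Z}e^{-icx_l}\,e^{s^2(E-ix_l)^2/2}\beta .
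\]
With $u=s|x_l|\ge5$, the matrix exponential has norm at most $e^{-u^2/2+u+1/2}\le e^{-u^2/4}$. The two smallest values of $|x_l|$ are at least $|x|$, and the others are at least $2\pi,3\pi,\dots$ in turn. The sum therefore has norm at most $3e^{-s^2x^2/4}\|\beta\|$. It follows that
\begin{align*}
\int_{\cB_S}\|\mathcal F\Phi\beta\|^2\frac{d\theta}{2\pi}
&\le9s\|\beta\|^2\int_{|u|>L}e^{-u^2/2}du\\
&\le4s\,e^{-L^2/2}\|\beta\|^2 .
\end{align*}
Together with \eqref{eq:beta}, this gives \eqref{eq:tail2}.
\end{proof}

Next we show that an approximate solution in the window is close to an exact one. The error at a single site obeys a bound that is smaller by a factor of order $\sqrt s$. This will offset the small amplitude, of order $1/\sqrt s$, that a normalized packet has at $t=0$.

\begin{lemma}\label{lem:near}
For every $y$ supported on $|t|\le T$ there is $\phi\in\cK_T$ with
\begin{align}
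\|y-\phi\|&\le10\kappa s\,\|My\|/r,\label{eq:near1}\\
\|y_0-\phi_0\|&\le6\kappa\sqrt s\,\|My\|/r.\label{eq:near2}
\end{align}
\end{lemma}

\begin{proof}
Fix a block and drop its index. Let $x_t$ and $u_t$ be the components of $V^{-1}y_t$ and $V^{-1}(My)_t$ in this block. Choose $\beta$ with $(\Phi\beta)_a=x_a$. Then $\beta=0$ if $|a|>T$, so these packets define some $\phi\in\cK_T$. The difference $\xi=x-\Phi\beta$ obeys
\[
\Lambda\xi_t-w_t\xi_{t+1}=u_t,\qquad \xi_a=0 .
\]
Since $|z|/w_t=e^{(c-t-1/2)/s^2}$ and $|c-a|\le1/2$,
\begin{align*}
\|\Lambda/w_t\|&\le e^{1/s-(t-a)/s^2}&&(t\ge a),\\
\|w_t\Lambda^{-1}\|&\le e^{1/s-(a-1-t)/s^2}&&(t<a).
\end{align*}
To the right of $a$ we iterate $\xi_{t+1}=(\Lambda/w_t)\xi_t-u_t/w_t$. To the left we iterate $\xi_t=w_t\Lambda^{-1}(\xi_{t+1}+u_t/w_t)$. Put $G_q=e^{(q+1)/s-q^2/2s^2}$ for $q\ge0$. Using $1+\dots+q\ge q^2/2$, we obtain
\begin{align*}
\|\xi_t\|&\le\sum_{l=a}^{t-1}G_{t-1-l}\,\|u_l\|/w_l&&(t>a),\\
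\|\xi_t\|&\le\sum_{l=t}^{a-1}G_{l-t}\,\|u_l\|/w_l&&(t<a).
\end{align*}
By \eqref{eq:w}, $w_l\ge r/2$ wherever $u_l\ne0$. Also $G_q=e^{1/2+1/s}e^{-(q-s)^2/2s^2}$, so comparison with Gaussian integrals gives
\begin{align*}
\textstyle\sum_qG_q&\le e^{1/2+1/s}(1+\sqrt{2\pi}\,s)\le5s,\\
\textstyle\sum_qG_q^2&\le e^{1+2/s}(1+\sqrt\pi\,s)\le9s .
\end{align*}
The two sides of $a$ involve disjoint parts of $u$. Young's convolution inequality thus yields $\|\xi\|\le10s\|u\|/r$, and the Cauchy--Schwarz inequality yields $\|\xi_0\|\le6\sqrt s\|u\|/r$. Summing squares over the blocks and changing basis completes the proof.
\end{proof}

\subsection{Accuracy and cost of the solver}

Call a returned value \emph{false} if it is not of the form $\lambda e^\zeta$ with $\lambda$ an eigenvalue of $Y$ and $|\zeta|\le h$.

\begin{lemma}\label{lem:sound}
Every trial returns a false value with probability at most $144\delta^2$.
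\end{lemma}

\begin{proof}
By \eqref{eq:ybound} and \eqref{eq:near1}, there is $\phi\in\cK_T$ with $\|y-\phi\|\le10\delta$. Hence
\begin{equation}\label{eq:close}
\|\tilde y-\phi\|\le11\delta,\qquad\|\phi\|\le1 .
\end{equation}
By Parseval's identity and \eqref{eq:tail2}, the trial accepts with $\theta\in\cB_T$ with probability at most $(11\delta+\delta)^2$.

If $\theta\notin\cB_T$, some block has $\theta_j$ within $L/s$ of $\theta$ and $|\ln(|z_j|/r)|\le(T+1/2)/s^2$. Each eigenvalue $\lambda$ of this block equals $z_je^\omega$ with $|\omega|\le1/s$. Therefore $re^{i\theta}=\lambda e^\zeta$ with
\begin{equation}\label{eq:zeta}
|\zeta|\le\frac{L+1}{s}+\frac{2L^2s+1/2}{s^2}\le h .
\end{equation}
This value is not false.
\end{proof}

It remains to show that some trial accepts when the circle passes close to $\lambda_1$. Without a spectral gap, packets may lie at the edge of every window. We use a pigeonhole argument to find a window for which they do little harm.

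\begin{lemma}\label{lem:complete}
If $r\le|\lambda_1|\le re^{1/s}$, then for some pair $(T,\tau)$ in \eqref{eq:adm} the trial accepts with probability at least $1/100$.
\end{lemma}

\begin{proof}
Let $\nu(S)\le1$ be the norm of the orthogonal projection of $\chi$ onto $\cK_S$.

\emph{Choice of $T$ and $\tau$.} Take the sequence \eqref{eq:gauss} with $\lambda=\lambda_1$ and $x=v$. It involves only blocks that have $\lambda_1$ as an eigenvalue. These have $|c_j|\le2s$, so the sequence lies in $\cK_W$. Its center $c=s^2\ln(|\lambda_1|/r)$ lies in $[0,s]$, and its squared norm is
\[
e^{c^2/s^2}\sum\nolimits_te^{-(t-c)^2/s^2}\le e(1+\sqrt\pi s)\le9s .
\]
Its value at $t=0$ is $v$. Thus $\nu(W)\ge\gamma/(3\sqrt s)>2^{-(L-1)}$ by \eqref{eq:large}.

The nondecreasing sequence $\nu(W),\nu(2W),\dots,\nu(LW)$ therefore cannot more than double at every step. Fix $T$ in \eqref{eq:adm} with
\[
\nu(T)\le2\nu,\qquad \nu:=\nu(T-W)\ge\gamma/(3\sqrt s).
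\]
Let $\tau/\Delta$ be the largest power of two not exceeding $1/\nu$. This choice is allowed by \eqref{eq:adm}, and $\mu=\tau\nu/\Delta$ lies in $[1/2,1]$.

\emph{The overlap of $y$ with $\chi$.} Apply Lemma~\ref{lem:near} to the vector \eqref{eq:y}. Since $\|My\|\le\Delta$,
\begin{align*}
|\langle\chi|y\rangle|&\le2\nu\|\phi\|+\|y_0-\phi_0\|\\
&\le2\nu\big(\|y\|+10\delta\gamma\big)+6\delta\gamma/\sqrt s\\
&\le\nu\big(2\|y\|+38\delta\big).
\end{align*}
As $38\delta\le1/2$, this implies
\begin{equation}\label{eq:source}
\big|\Delta-\tau\langle\chi|y\rangle\big|\ge\Delta\big(\tfrac12-2\mu\|y\|\big).
\end{equation}

\emph{A test vector.} Take a unit vector $\phi'\in\cK_{T-W}$ with $\langle\phi'|\chi\rangle=\nu$, and let $y'$ be its truncation to $|t|\le T$. Then $\|y'\|\le1$ and $\langle y'|\chi\rangle=\nu$. The only nonzero rows of $My'$ are $w_T\phi'_{T+1}$ and $-w_{-T-1}\phi'_{-T}$, where $w_T\le2r$ and $w_{-T-1}\le r$. By \eqref{eq:tail1} and \eqref{eq:large},
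\[
\|My'\|\le12\kappa r\,e^{-L^2/4}\le\Delta/30 .
\]

\emph{The norm of $y$.} Equation \eqref{eq:y} is equivalent to
\[
(M_T^\dagger M_T+\Delta^2)\,y=\tau\big(\Delta-\tau\langle\chi|y\rangle\big)\chi .
\]
Taking the inner product with $y'$ gives
\[
\tau\nu\,\big|\Delta-\tau\langle\chi|y\rangle\big|\le\Delta^2/30+\Delta^2\|y\| .
\]
We insert \eqref{eq:source} and solve for $\|y\|$. Since $3\mu\ge1+2\mu^2\ge3/2$ on $[1/2,1]$,
\[
\|y\|\ge\frac{\mu/2-1/30}{1+2\mu^2}\ge\frac16-\frac1{45}>\frac17 .
\]
The acceptance probability is $\|\tilde y\|^2\ge(1/7-\delta)^2\ge1/100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are at most $L$ passes and at most $L^3$ trials per radius. The first pass has $O(L^3)$ radii. A later pass has $\ln(r_+/r_-)\le2h$ and hence at most $6L^2+1$ radii. This makes $O(L^6)$ trials in all. By Lemma~\ref{lem:sound}, the probability that any of them returns a false value is $O(L^{-2})$.

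Suppose that $|\lambda_1|\in[r_-,r_+]$ at the start of a pass, as is true for the first one. Some radius then meets the hypothesis of Lemma~\ref{lem:complete}. Except with probability $0.99^L$, a trial at this radius accepts, and so $|\hat\lambda|\le|\lambda_1|$. If no value is false, then $\hat\lambda=\lambda e^\zeta$ with $|\zeta|\le h$, and
\[
|\lambda_1|\le|\lambda|\le e^h|\hat\lambda|\le e^h|\lambda_1| .
\]
The new interval therefore contains $|\lambda_1|$. In the last pass $h\le\eta$, which gives the stated accuracy. The total failure probability is $O(L^{-2})+L\cdot0.99^L$, which is below $p$ for large $C$.

In the first pass $h=1/2$, and the sum of $1/r$ over the radii is $O(L^2/g)$. In each later pass of a successful run, all $O(L^2)$ radii are at least $e^{-1/2}|\lambda_1|$. The sum of $1/h$ over the passes is at most $4/\eta$. Multiplying \eqref{eq:trialcost} by $L^3$ trials per radius and summing gives \eqref{eq:cost}.
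\end{proof}

\subsection{Comparison with earlier eigensolvers}

Earlier bounds are stated for additive accuracy and in terms of the Jordan form. Let $Y/\alpha=PJP^{-1}$, where $J$ has Jordan blocks of size at most a constant $m$ and $\|P\|\|P^{-1}\|\le\kappa_J$.

\begin{corollary}\label{cor:add}
Assume (A1), and let $0<\epsilon\le\alpha/2$. Each task below can be solved with any fixed success probability less than one using
\begin{equation}\label{eq:jordan}
\Ot\big(\kappa_J\,\gamma^{-1}(\alpha/\epsilon)^m\big)
\end{equation}
queries.

(a) Given (A2) and $|\lambda_1|\ge\epsilon$, return a number within $\epsilon$ of an eigenvalue $\lambda$ with $|\lambda|\le|\lambda_1|+\epsilon$.

(b) Given a state with overlap at least $\gamma$ with an eigenvector whose eigenvalue has the least real part, return a number within $\epsilon$ of an eigenvalue whose real part is within $\epsilon$ of the least.
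\end{corollary}

\begin{proof}
Rescale each Jordan chain by $1,d,d^2,\dots$ with $0<d\le1$. The blocks of $Y$ become $\lambda I+\alpha dN$, where $N$ is nilpotent and $\|N\|\le1$. The new basis has condition number at most $\kappa=\kappa_Jd^{1-m}$.

(a) Take $d=\epsilon/(96\alpha L^2)$ and $g=\epsilon$. Each block equals $\lambda e^E$ with $E=\log(I+\alpha dN/\lambda)$, and
\[
\|E\|\le2\alpha d/|\lambda_1|=\epsilon/(48L^2|\lambda_1|).
\]
So (A4) holds whenever $\eta\ge\epsilon/(8|\lambda_1|)$. A run with $\eta=1/2$ gives a modulus $\hat r\in[e^{-1/2}|\lambda_1|,|\lambda_1|]$. Run again with $\eta=\epsilon/(8\hat r)$. Both $|\hat\lambda-\lambda|$ and $|\lambda|-|\lambda_1|$ are then at most $(e^\eta-1)|\lambda_1|\le\epsilon$. Condition \eqref{eq:L} can be met with $L=O(\log(2\alpha\kappa_J/\gamma\epsilon))$, and \eqref{eq:cost} becomes \eqref{eq:jordan}.

(b) Apply Theorem~\ref{thm:main} to $e^{Y/\alpha}$, whose blocks are $e^{\lambda/\alpha}e^{dN}$. Take $\eta=\epsilon/\alpha$, $d=\eta/(6L^2)$ and $g=1/e$. A truncated Taylor series block-encodes this matrix with normalization $e$. It reaches the precision required in Section~\ref{sec:alg} with $O(L)$ queries. Return $\alpha$ times the principal logarithm of the output. The branch is correct because $|\lambda/\alpha+\zeta|\le3/2<\pi$.
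\end{proof}

Table~\ref{tab:cmp} compares the bounds. Part (b) covers the line gap problem of \cite{zzhy,linshang}, for which the earlier bounds are those in the same table. In these two works, $\gamma$ refers to overlaps with singular vectors of the shifted matrices that the search visits, and \cite{linshang} allows a different state for each shift. We use one state and one eigenvector. When no trial state is supplied, $\gamma=n^{-1/2}$ applies to all three methods.

\begin{table}[t]
\centering
\caption{Queries to $U_Y$ for the eigenvalue of smallest modulus, with $\alpha=1$ and $|\lambda_1|\ge\epsilon$, omitting logarithmic factors. The first two rows are as tabulated in \cite{linshang}.}
\label{tab:cmp}
\begin{tabular}{lcc}
\toprule
Method & Diagonalizable & Jordan blocks $\le m$\\
\midrule
Zhang \emph{et al.} \cite{zzhy} & $\kappa^3/\gamma\epsilon^2$ & $\kappa_J^3/\gamma\epsilon^{3m-1}$\\
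Lin and Shang \cite{linshang} & $\kappa^2/\gamma\epsilon^2$ & $\kappa_J^2/\gamma\epsilon^{2m}$\\
Corollary~\ref{cor:add} & $\kappa/\gamma\epsilon$ & $\kappa_J/\gamma\epsilon^{m}$\\
\midrule
Lower bound (Theorem~\ref{thm:lower}) & $\kappa/\gamma\epsilon$ & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Participation factors and frequency scans}

The solver also shows where a resonance occurs and at which frequency it is strongest.

\begin{corollary}\label{cor:pf}
In Theorem~\ref{thm:main}, suppose that $\lambda_1$ is simple and that all other eigenvalues have modulus greater than $e^\eta|\lambda_1|$. Keep the bus register of the trial that supplied the final $\hat\lambda$. For large $C$, its state $\varrho$, averaged over the outcomes of the algorithm, satisfies $\langle v|\varrho|v\rangle\ge1-p$.
\end{corollary}

\begin{proof}
Consider a trial of the last pass with $r\le|\lambda_1|$. By the estimate leading to \eqref{eq:zeta}, every eigenvalue of a block with $|a_j|\le T$ has modulus at most $e^hr\le e^\eta|\lambda_1|$. Only the $1\times1$ block of $\lambda_1$ can qualify, so each $\phi_t$ in \eqref{eq:close} is a multiple of $v$. The probability that the trial accepts and its bus register is found orthogonal to $v$ is thus at most $121\delta^2$. Adding these events to the union bound in the proof of Theorem~\ref{thm:main} costs another $O(L^{-2})$.
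\end{proof}

For a reciprocal network, \eqref{eq:pf} shows that measuring this register returns bus $b$ with probability proportional to $|PF_b|$, up to a total variation error of $\sqrt p$.

\begin{corollary}\label{cor:scan}
Let $Y_1,\dots,Y_F$ satisfy (A1)--(A4) with common parameters, where $\gamma$ is replaced by $\gamma/\sqrt F$ in \eqref{eq:L}. Suppose that the oracles can be controlled on the frequency index, and let $\lambda_1$ have the least modulus over all frequencies. With $\sqrt F$ times the queries in \eqref{eq:cost}, one obtains an index $f$ and a value $\hat\lambda$ as in Theorem~\ref{thm:main}, where $\lambda$ is an eigenvalue of $Y_f$.
\end{corollary}

\begin{proof}
Apply the algorithm to $\bigoplus_fY_f$ with the trial state $F^{-1/2}\sum_f|f\rangle|\psi_f\rangle$, whose overlap is at least $\gamma/\sqrt F$. If each $V_f$ is scaled so that $\|V_f^{-1}\|=1$, their direct sum has condition number at most $\kappa$. Measure $f$ together with the clock. In the proof of Lemma~\ref{lem:sound}, apply \eqref{eq:tail2} to each frequency component of $\phi$ with its own set $\cB_T$, and sum the squares. The rest of the analysis is unchanged.
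\end{proof}

\subsection{Optimality for passive networks}

One might hope that reciprocity and passivity make the problem easier. The next result rules out any gain beyond logarithmic factors in this query model.

\begin{theorem}\label{thm:lower}
Let $\kappa\ge4$, $0<\gamma\le1/2$, $0<\rho\le\alpha/14$ and $0<\eta\le1/(27\log_2\kappa)$. Consider the diagonalizable admittance matrices of passive RLC networks that have eigenvector condition number at most $\kappa$ and $2\rho\le|\lambda_1|\le3\rho$. Any algorithm that, given (A1) and (A2), estimates $|\lambda_1|$ within a factor $e^\eta$ with probability at least $2/3$ on all of them needs
\begin{equation}\label{eq:lower}
\Omega\Big(\frac{\alpha\kappa}{\gamma\eta\rho\log\kappa}\Big)
\end{equation}
queries to $U_Y$.
\end{theorem}

\begin{proof}
We construct a small network with a sensitive critical mode and hide it among many similar ones.

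\emph{A sensitive matrix.} Let $\ell=\lfloor\log_2\kappa\rfloor-1$. For $0\le x\le1$, define on $\mathbb C^{2\ell}$
\[
C_x=\sum_{j=0}^{2\ell-1}|j+1\bmod2\ell\rangle\langle j|+x\,|0\rangle\langle\ell-1| .
\]
Group the indices into pairs $(j,j+\ell)$. Then $C_x$ shifts the $\ell$ pairs cyclically. It acts as the identity at each step except the last, where it acts as $\left(\begin{smallmatrix}x&1\\1&0\end{smallmatrix}\right)$. This symmetric matrix has eigenvalues $\mu_\pm=x/2\pm\sqrt{1+x^2/4}$, with $1\le\mu_+<2$ and $|\mu_-|=1/\mu_+$.

Hence $C_x$ is unitarily equivalent to the direct sum of two cycles with weights $1,\dots,1,\mu_\pm$. A diagonal similarity with entries in $[1,2]$ turns each cycle into a multiple of a unitary matrix. So $C_x$ is diagonalizable with condition number at most $2$, and its spectral radius $\mu_+^{1/\ell}$ is an eigenvalue.

Put $B_x=DC_xD^{-1}$ with $D=\operatorname{diag}(2^{\min(j,2\ell-j)})$. This matrix has eigenvector condition number at most $2^{\ell+1}\le\kappa$. Its entries are nonnegative, its row and column sums are at most $3$, and
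\begin{equation}\label{eq:pert}
\|B_x-B_0\|=2^{1-\ell}x\le8x/\kappa .
\end{equation}

\emph{A passive cell.} Define
\[
Y^{(x)}=4\rho I-\frac\rho2\begin{pmatrix}B_x+B_x^T&-i(B_x-B_x^T)\\ i(B_x-B_x^T)&B_x+B_x^T\end{pmatrix}.
\]
This matrix is symmetric. Its off-diagonal entries have nonpositive real parts, and its row sums have positive real parts. All branch and shunt admittances can therefore be built from resistors, inductors and capacitors at the given frequency.

Conjugating $\rho(4I-B_x\oplus B_x^T)$ by the unitary $\frac1{\sqrt2}\left(\begin{smallmatrix}I&I\\iI&-iI\end{smallmatrix}\right)$ gives $Y^{(x)}$. So $\|Y^{(x)}\|\le7\rho\le\alpha/2$, the eigenvector condition number is at most $\kappa$, and the critical eigenvalue is $\rho(4-\mu_+^{1/\ell})\in[2\rho,3\rho]$. At $x=0$ it equals $3\rho$. Now fix $x=27\ell\eta\le1$. Since $\ln\mu_+\ge x/3$, the critical eigenvalue of $Y^{(x)}$ is at most $3\rho(1-3\eta)\le3\rho e^{-3\eta}$.

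\emph{Hiding the cell.} Take $R=\lfloor1/(2\gamma^2)\rfloor$ disconnected cells. In network $0$, all cells are $Y^{(0)}$. In network $j\in\{1,\dots,R\}$, cell $j$ is replaced by $Y^{(x)}$. An estimate within a factor $e^\eta$ distinguishes network $0$ from each of the others.

Choose unit critical eigenvectors of $Y^{(0)}$ and $Y^{(x)}$ with a nonnegative inner product. Their normalized sum has overlap at least $1/\sqrt2$ with each. Its uniform superposition over the cells satisfies (A2) for all the networks, so the same $U_\psi$ serves for all of them.

Encode each cell matrix, divided by $\alpha$, with the unitary
\[
U(X)=\begin{pmatrix}X&(I-XX^\dagger)^{1/2}\\(I-X^\dagger X)^{1/2}&-X^\dagger\end{pmatrix}.
\]
For $\|X\|,\|X'\|\le1/2$, the binomial series gives $\|U(X)-U(X')\|\le2\|X-X'\|$. By \eqref{eq:pert}, the oracles of networks $0$ and $j$ differ only on cell $j$, and there by at most $\vartheta=16\rho x/(\alpha\kappa)$.

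We finish with the hybrid argument of \cite{bbbv}, used in a similar way in \cite{mande,hurwitz}. Suppose that the algorithm makes $q$ queries. Let $\Psi_j$ be its final state on network $j$, let $\Psi^{(l)}$ be its state before query $l$ on network $0$, and let $\Pi_j$ project onto cell $j$. Exchanging the oracles one at a time gives
\[
\sum_{j=1}^R\|\Psi_j-\Psi_0\|\le\vartheta\sum_{l=1}^q\sum_{j=1}^R\|\Pi_j\Psi^{(l)}\|\le\vartheta q\sqrt R .
\]
Success with probability $2/3$ forces each term on the left to be at least $1/3$. Hence $q\ge\sqrt R/(3\vartheta)$, which is \eqref{eq:lower}.
\end{proof}

On these networks one may take $g=2\rho$. The bounds \eqref{eq:cost} and \eqref{eq:lower} then agree, up to logarithmic factors, simultaneously in $\kappa$, $\gamma$, $\eta$ and $\alpha/|\lambda_1|$.

\subsection{Scope of the results}

The bounds count queries. The factor $L^{12}$ has not been optimized, and the circuits are not intended for present hardware. The lower bound does not show that the exponent $m$ in \eqref{eq:jordan} is optimal when $m>1$.

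We also do not claim an end-to-end advantage over sparse classical solvers on existing grids. Such a comparison must include the cost of building $U_Y$ from network data. It must also include the growth of $\kappa$ and $\alpha/|\lambda_1|$ with the size of the network, since ill-conditioning is a known obstacle for quantum power flow \cite{khanpour}.

\section{Conclusion}

We have given a quantum solver for the critical resonance mode of a power grid, with proved accuracy and cost. It handles non-normal admittance matrices, on which the variance cost function can fail, and it needs no separation between modes. For a normalized diagonalizable matrix it makes $\Ot(\kappa/\gamma\epsilon)$ queries, or $\Ot(\sqrt n\,\kappa/\epsilon)$ without a trial state. This is quadratically better in $\kappa$ and $1/\epsilon$ than the best earlier bound that we know. Passive RLC networks show that only logarithmic factors remain to be gained.

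The method extends to coalescing modes, participation factors and frequency scans. Natural next steps are to reduce the logarithmic overhead and to measure $\kappa$ and the attainable overlap $\gamma$ on standard benchmark grids.

\end{document}
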